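\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\Ot}{\widetilde{O}}

\begin{document}

\title{Deterministic Frobenius norm guarantees\\ for nonnegative matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kutzkov gave a deterministic one-pass algorithm that approximates the entries of the product $C=AB$ of nonnegative $n$-by-$n$ matrices, with an error governed by the entrywise 1-norm of $C$. Pagh's algorithm has a stronger guarantee, governed by the Frobenius norm, but it is randomized. We show that for nonnegative matrices Pagh's guarantee can be obtained deterministically at the same speed, up to logarithmic factors, and we determine the space that this requires.

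For inputs with $N$ nonzero entries and any $1\le b\le n^2$, our algorithm makes one pass, runs in time $O(N\log n+nb\log^3 n)$ and estimates every entry within $\|C\|_{E^b2}/\sqrt b$. Here $\|C\|_{E^bp}$ is the entrywise $p$-norm of $C$ without its $b$ largest entries. The space is $O(n+(nb)^{2/3})$. More generally, for every fixed $p\ge1$ we obtain the error $\|C\|_{E^bp}/b^{1/p}$ in space $O(n+(n^{p-1}b)^{2/(p+1)})$, with the same running time whenever $p\le2$. With space $O(n\sqrt b)$ the Frobenius norm can be replaced by the spectral norm.

We also prove that every deterministic algorithm with a constant number of passes needs $\Omega((n^{p-1}b)^{2/(p+1)})$ bits when $b\ge 2^p$. For matrices with entries of both signs it needs $\Omega(n^{2-2/p}b^{1/p})$ bits, so for $p>1$ the nonnegativity assumption cannot be dropped.
\end{abstract}

\section{Introduction}

Beginning with Strassen~\cite{strassen}, algebraic methods have lowered the exponent of matrix multiplication below $2.372$~\cite{alman}, and a recent preprint announces the bound $9/4$~\cite{openai}. Faster algorithms exist when the product has few nonzero entries. Abboud, Bringmann, Fischer and K\"unnemann~\cite{abfk} reduce this case to rectangular multiplication, deterministically for nonnegative inputs. Deterministic algorithms for general inputs were given in~\cite{kutzkov,kunnemann,bennett} and most recently by Graia~\cite{graia}. In data mining, however, products are typically skewed rather than sparse: a few entries are large and very many are small. One then wants the large entries, preferably from a single scan of the input.

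\paragraph{Approximate matrix multiplication.}
Let $C=AB$, where $A$ and $B$ are $n\times n$ matrices with $N$ nonzero entries in total. Early approximation algorithms were based on sampling~\cite{cohenlewis,drineas} and on random projections~\cite{sarlos}. Pagh~\cite{pagh} computes a random linear sketch of $C$ in one pass, time $\Ot(N+nb)$ and space $\Ot(b)$. With high probability it gives every entry within $\|C\|_{E^b2}/\sqrt b$, where $\|C\|_{E^bp}$ is the entrywise $p$-norm of $C$ after removing the $b$ heaviest entries. Bringmann, Fischer and Nakos~\cite{bfn} call this task robust sparse matrix multiplication and give a randomized reduction from it to exact sparse multiplication.

Kutzkov~\cite{kutzkov} gave a deterministic counterpart for nonnegative matrices. It makes one pass, takes time $O(nb+n^2\log n)$ and space $O(n+b)$, and has error $\|C\|_{E^b1}/b$. This guarantee is considerably weaker. If the $i$th largest entry is proportional to $i^{-z}$, it isolates the top $k$ entries with $b=O(k)$ only for $z>1$, while Pagh's does so for all $z>1/2$. To deduce Pagh's bound from Kutzkov's one has to raise the parameter to $n\sqrt b$, which costs time $n^2\sqrt b$. Nor can one simply fix the random choices in Pagh's sketch. A deterministic linear sketch with his guarantee needs $\Omega(n^2)$ measurements already for constant $b$~\cite{cdd}, even on nonnegative data~\cite{kpw}.

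\paragraph{Our contribution.}
\begin{itemize}
\item We give a deterministic one-pass algorithm for nonnegative matrices with error $\|C\|_{E^bp}/b^{1/p}$ and space $O(n+(n^{p-1}b)^{2/(p+1)})$, for every fixed $p\ge 1$ (Theorem~\ref{thm:main}). For $p\le 2$ it takes time $\Ot(N+nb)$. The case $p=1$ is Kutzkov's result up to logarithmic factors in the time. The case $p=2$ is, as far as we know, the first deterministic algorithm with Pagh's guarantee and running time.

\item In the same time we obtain a bound with the spectral norm in place of the Frobenius norm (Theorem~\ref{thm:spectral}). It can be smaller than the bound of the randomized algorithms~\cite{pagh,bfn} by a factor of order $\sqrt n$.

\item One might hope to keep Kutzkov's space bound $O(n+b)$ as well. We show that this is impossible. For every $p$, the space of our algorithm is optimal up to a logarithmic factor, apart from the $O(n)$ words that also suffice to hold one column (Theorem~\ref{thm:lower}). For inputs of both signs and $p>1$ we prove a polynomially larger lower bound (Theorem~\ref{thm:signed}).
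\end{itemize}

The main new ingredient is a rule for choosing $\Ot(b)$ entries from each outer product. It ranks rows and columns with the help of multipliers that are learned during the pass.

\section{Preliminaries}

\subsection{Definitions}

\paragraph{Linear algebra.}
We write $[n]=\{1,\dots,n\}$, assume $n\ge2$, and take logarithms to base 2. The notation $\Ot$ hides powers of $\log n$. Following~\cite{kutzkov}, the value of an entry is also called its \emph{weight}. Inequalities between matrices are entrywise, and $\one$ is the all-ones vector. For a set $S$ of positions, $X_{-S}$ is the matrix $X$ with the entries in $S$ set to zero. We write $\|X\|$ for the spectral norm and put
\[
\|X\|_{Ep}=\Big(\sum_{i,j}|X_{ij}|^p\Big)^{1/p},\qquad
\|X\|_{E^bp}=\min_{|S|\le b}\|X_{-S}\|_{Ep},\qquad
\sigma_b(X)=\min_{|S|\le b}\|X_{-S}\| .
\]
Thus $\sigma_b(X)\le\|X\|_{E^b2}$. If $0\le X\le Y$ then $\|X\|\le\|Y\|$ and $\|X\|_{E1}=\one^TX\one\le n\|X\|$. We call $\widehat X$ a \emph{lower estimate of $X$ with error $\eta$} if $0\le\widehat X\le X$ and no entry of $X-\widehat X$ exceeds $\eta$.

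Throughout, $p\ge1$ is a constant and $b$ is a positive integer. Define
\[
b_p=2b\quad\text{for }p\le2,\qquad b_p=\lceil n^{2-4/p}b^{2/p}\rceil\quad\text{for }p>2 .
\]

\begin{lemma}\label{lem:norms}
If $b\le n^2$, then $\sigma_{b_p}(C)/\sqrt{b_p}\le\|C\|_{E^bp}/b^{1/p}$.
\end{lemma}
\begin{proof}
Call the right-hand side $\eta$. An entry outside the $2b$ heaviest has absolute value at most $\eta$, since the $p$th powers of the entries of rank $b+1,\dots,2b$ sum to at most $b\eta^p$. For $p\le2$ this gives $\|C\|_{E^{2b}2}^2\le\eta^{2-p}\cdot b\eta^p=b\eta^2$. For $p>2$ we have $b_p\ge b$, and H\"older's inequality gives $\|C\|_{E^b2}\le n^{1-2/p}b^{1/p}\eta\le\sqrt{b_p}\,\eta$.
\end{proof}

\paragraph{Data streaming.}
In step $k=1,\dots,n$ of a \emph{pass} the algorithm receives the column $A_{*,k}$ and the row $B_{k,*}$ as lists of nonzero entries. Their total length is $N_k$, and $N=\sum_kN_k\le2n^2$. In the upper bounds a real number occupies one word, and arithmetic operations and comparisons take constant time. The bounds do not depend on the magnitudes of the entries. If the entries are integers bounded by a polynomial in $n$, all numbers in our algorithms have $O(\log n)$ bits.

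\paragraph{Skewed distributions.}
A matrix is \emph{Zipfian with parameter $z$} if, for some $c>0$, its $i$th largest weight is $c\,i^{-z}$ for all $i\in[n^2]$.

\subsection{The column row method and counter based summaries}

Like~\cite{pagh,kutzkov}, we view $C=\sum_kA_{*,k}B_{k,*}$ as a stream of $n$ outer products. Weights are accumulated in the summaries of Misra and Gries~\cite{mg}, updated in batches as in~\cite{mergeable,kutzkov}.

A \emph{summary of size $s$} is a nonnegative matrix $\cS$ with at most $s$ nonzero entries, initially zero. To \emph{merge} a nonnegative matrix $X$ into $\cS$, we find the $(s+1)$th largest weight $\delta$ of $\cS+X$, taken to be 0 if there is none. We then replace each $\cS_{ij}$ by $\max(\cS_{ij}+X_{ij}-\delta,0)$. The case $p=1$ of the next lemma is the usual analysis. For $p>1$ it shows the benefit of merging few, large batches.

\begin{lemma}\label{lem:merge}
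Merge $X_1,\dots,X_P$ into a summary $\cS$ of size $s$. Let $\Delta$ be the sum of the $P$ values $\delta$, and let $E=\sum_tX_t-\cS$. Then $\cS$ is a lower estimate of $\sum_tX_t$ with error $\Delta$, and for every $p\ge1$
\[
\|E\|_{Ep}^p\ge s\Delta^p/P^{p-1}.
\]
\end{lemma}
\begin{proof}
We have $E=\sum_tE_t$, where $E_t\ge0$ is the matrix removed by the $t$th merge. All entries of $E_t$ are at most $\delta_t$, and if $\delta_t>0$ then at least $s$ of them equal $\delta_t$. Hence $\|E\|_{Ep}^p\ge\sum_t\|E_t\|_{Ep}^p\ge s\sum_t\delta_t^p\ge s\Delta^p/P^{p-1}$.
\end{proof}

A merge does not require storing $X$. Suppose that $s\ge n$ and that $X$ can be listed row by row in time $t$, each entry possibly as several summands. Then the merge takes time $O(n+|\cS|+t)$ and space $O(s)$, where $|\cS|$ is the number of stored entries. To see this, bucket $\cS$ by rows and form each row of $\cS+X$ in an array of length $n$, keeping a list of the cells used. Move the finished entries to a pool. Whenever the pool has $2(s+1)$ entries, cut it to the $s+1$ heaviest by linear time selection~\cite{select}.

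To \emph{send} an entry to a summary means to append it to a list that is merged and emptied whenever it has $s$ elements, and once more at the end. This takes constant amortized time per entry, plus $O(n)$ in total.

\section{An algorithm for products of nonnegative matrices}

\subsection{Intuition and key lemma}

Kutzkov's algorithm keeps the $b$ heaviest entries of each outer product. The same position may then be discarded in every step. We will favor rows and columns that have already lost much weight.

Let $x$ be a nonnegative column vector and $y$ a nonnegative row vector. Let $u,v\in\mathbb{R}^n$ be positive vectors, called \emph{multipliers}. Sort the support of $x$ by decreasing $u_ix_i$ and the support of $y$ by decreasing $v_jy_j$, breaking ties by index. Denote the resulting ranks by $r_i$ and $r'_j$, starting from 1. For a positive integer $\beta$ the \emph{cross} of $xy$ is
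\[
H_\beta(u,v)=\{(i,j):x_iy_j>0,\ r_ir'_j\le\beta\}.
\]
It has at most $\sum_{r\le n}\beta/r=O(\beta\log n)$ elements. Let $D$ be the matrix $xy$ with the entries in $H_\beta(u,v)$ set to zero. The \emph{losses} of row $i$ and column $j$ are
\[
\ell_i=(Dv)_i/u_i,\qquad \ell'_j=(D^Tu)_j/v_j .
\]

\begin{lemma}\label{lem:key}
Let $S$ be any set of at most $\beta/2$ positions.
\begin{enumerate}
\item[(a)] $\sum_iu_i^2\ell_i=\sum_jv_j^2\ell'_j=u^TDv\le u^T(xy)_{-S}\,v$.
\item[(b)] If $(i,j)\notin H_{2\beta}(u,v)$, then $x_iy_j\le\sqrt{2\ell_i\ell'_j/\beta}$.
\item[(c)] If $(i,j)\notin H_\beta(\one,\one)$, then $x_iy_j\le2\|(xy)_{-S}\|/\sqrt\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The equalities hold by definition. Order the support of $xy$ by decreasing value of $u_ix_iy_jv_j$, breaking ties lexicographically by $(r_i,r'_j)$. The position $(i,j)$ is preceded by all other positions whose row rank is at most $r_i$ and whose column rank is at most $r'_j$. So the first $\beta$ positions lie in $H_\beta(u,v)$. Therefore the sum of the values $u_ix_iy_jv_j$ over the cross is at least their sum over $S$.

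(b) We may assume $x_iy_j>0$, so that $r_ir'_j>2\beta$. At least $r'_j/2$ columns $m$ satisfy $r'_j/2<r'_m\le r'_j$. For each of them $(i,m)\notin H_\beta(u,v)$ and $v_my_m\ge v_jy_j$. This and the symmetric argument give
\[
\ell_i\ge\frac{r'_j}{2}\,x_iy_j\,\frac{v_j}{u_i},\qquad
\ell'_j\ge\frac{r_i}{2}\,x_iy_j\,\frac{u_i}{v_j}.
\]
Multiplying, $\ell_i\ell'_j\ge(\beta/2)(x_iy_j)^2$.

(c) Again assume $x_iy_j>0$, and take ranks with respect to $u=v=\one$. The rows of rank at most $r_i$ and the columns of rank at most $r'_j$ span a rectangle of $a=r_ir'_j>\beta$ entries, each of weight at least $x_iy_j$. At least $a/2$ of them are outside $S$. Multiplying $(xy)_{-S}$ on both sides by the indicator vectors of these rows and columns shows $\|(xy)_{-S}\|\sqrt a\ge x_iy_j\,a/2$.
\end{proof}

To see the use of part (b), suppose that $C$ is positive and that we know its top singular vectors $u$ and $v$. They are positive, $Cv=\|C\|u$ and $C^Tu=\|C\|v$. With these multipliers the losses of any row or column sum to at most $\|C\|$ over the whole stream. So if we keep only $H_{2\beta}(u,v)$ from each outer product, every entry of $C$ loses $O(\|C\|/\sqrt\beta)$. The vectors $u,v$ play the same role as in the classical Schur test.

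In one pass the singular vectors are not available. We replace them by multipliers that grow exponentially with the accumulated losses, and we guess the unknown norm by doubling. Both devices are familiar from online load balancing~\cite{aspnes}. Part (a) limits the growth of the multipliers and lets us ignore the heaviest entries of $C$. Part (c) handles steps with a very large loss.

\subsection{The algorithm}

The algorithm has two stages, which run together during the pass; see Figure~\ref{fig:alg}. The first, \textsc{Prune}, saves time by replacing the $k$th outer product with a sparse matrix $K_k$. The second, \textsc{Summarize}, saves space. It depends on the parameter
\[
w=\big\lceil(n^{p-1}b)^{1/(p+1)}\big\rceil .
\]
For $b\le n^2$ this parameter satisfies
\begin{equation}\label{eq:w}
w\le n,\qquad b\le w^2,\qquad n^{p-1}b\le w^{p+1}.
\end{equation}

Let $I$ be the set of rows of rank at most $2w$ and $J$ the set of columns of rank at most $2w$ in the $k$th outer product, with respect to $u=v=\one$. We split $K_k$ into three parts:
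\begin{itemize}
\item the \emph{core}, with positions $i\in I$, $j\in J$;
\item the \emph{row part}, with positions $j\notin J$;
\item the \emph{column part}, with positions $i\notin I$, $j\in J$.
\end{itemize}
A core can be described in $O(|I|+|J|)$ words, so many cores can be buffered and merged as one batch. An entry of a row part shares its row with $2w$ entries of the outer product that are at least as heavy. Hence row parts matter only in the few rows of $C$ with large total weight. Column parts are symmetric.

\begin{figure}[t]
\hrule\medskip
\noindent\textbf{function} \textsc{Prune}$(b)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $\beta$ be the least power of 4 with $\sqrt\beta\ge136(6+\log n)\sqrt b$. Call \textsc{NewPhase}$(0)$.
\item \textbf{for} $k=1,\dots,n$, with $x=A_{*,k}$ and $y=B_{k,*}$:
\item \quad Let $\tau$ be the largest weight of $xy$ outside $H_\beta(\one,\one)$, or 0 if there is none.
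\item \quad \textbf{if} $\lambda<\tau\sqrt\beta$ \textbf{then} call \textsc{NewPhase}$(2\tau\sqrt\beta)$.
\item \quad Emit $K_k$, the restriction of $xy$ to $H_\beta(\one,\one)\cup H_{2\beta}(u,v)$.
\item \quad \textbf{if} $\tau>0$ \textbf{then} compute the losses $\ell,\ell'$ with respect to $u,v$, and:
\item \qquad For all $i,j$ add $\min(\ell_i,\lambda)$ to $h_i$ and $\min(\ell'_j,\lambda)$ to $h'_j$.
\item \qquad For all $i,j$ set $u_i:=2^{\lfloor h_i/\lambda\rfloor}$ and $v_j:=2^{\lfloor h'_j/\lambda\rfloor}$.
\item \qquad \textbf{if} $\|u\|_2^2+\|v\|_2^2>4n$ \textbf{then} call \textsc{NewPhase}$(2\lambda)$.
\end{enumerate}
\noindent\textbf{function} \textsc{NewPhase}$(\mu)$: set $\lambda:=\mu$, $h:=h':=0$ and $u:=v:=\one$.

\bigskip
\noindent\textbf{function} \textsc{Summarize}$(p,b)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Create summaries $\cS_0,\cS_1,\cS_2$ of size $s=n+11w^2$ and an empty buffer. Set the vectors $\rho,\rho'$ and the thresholds $\theta,\theta'$ to 0.
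\item \textbf{for} each $K_k$ emitted by \textsc{Prune}$(b_p)$, with $x=A_{*,k}$ and $y=B_{k,*}$:
\item \quad Put the core of $K_k$ in the buffer, counting its size as $|I|+|J|$.
\item \quad \textbf{if} the buffer has size at least $s$, or $k=n$, \textbf{then} merge its sum into $\cS_0$ and empty it.
\item \quad Let $g$ be the sum of all but the $w$ largest coordinates of $y$. Set $\rho:=\rho+gx$.
\item \quad \textbf{if} more than $2w$ rows have $\rho_i>\theta$ \textbf{then} set $\theta$ to twice the $(2w+1)$th largest $\rho_i$.
\item \quad Send to $\cS_1$ the entries $(i,j)$ of the row part with $\rho_i>\theta$, and discard the rest of it.
\item \quad Treat the column part as in lines 5--7, exchanging rows and columns and using $\rho',\theta',\cS_2$.
\item \textbf{return} $\hC=\cS_0+\cS_1+\cS_2$.
\end{enumerate}
\hrule
\caption{\textsc{Prune} keeps two crosses of each outer product. \textsc{Summarize} accumulates the kept entries in three summaries.}\label{fig:alg}
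\end{figure}

\paragraph{Correctness.}
We begin with the first stage. A \emph{phase} lasts from one call of \textsc{NewPhase} to the next, or to the end of the pass.

\begin{lemma}\label{lem:prune}
The sum of the matrices $K_k$ emitted by \textsc{Prune}$(b)$ is a lower estimate of $C$ with error $\sigma_b(C)/\sqrt b$.
\end{lemma}
\begin{proof}
Let $\sigma=\sigma_b(C)=\|C_{-S}\|$, where $|S|\le b\le\beta/2$. We first show that $\lambda\le48\sigma$ at all times. A value assigned in line 4 is at most $4\sigma$, by Lemma~\ref{lem:key}(c) and $0\le xy\le C$.

Now consider a phase that ends in line 9. Let $\bar u,\bar v$ be its final multipliers and $\Phi=\|\bar u\|_2^2+\|\bar v\|_2^2>4n$. The potential
\[
\Psi=\sum_i4^{h_i/\lambda}+\sum_j4^{h'_j/\lambda}
\]
is $2n$ at the start of the phase and at least $\Phi$ at its end. We always have $4^{h_i/\lambda}\le4u_i^2$, and $4^\xi-1\le3\xi$ for $0\le\xi\le1$. So line 7 raises the term of row $i$ by at most $12u_i^2\ell_i/\lambda$, and likewise for columns. By Lemma~\ref{lem:key}(a), one step raises $\Psi$ by at most
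\[
\frac{24}{\lambda}\,u^T(xy)_{-S}\,v\le\frac{24}{\lambda}\,\bar u^T(xy)_{-S}\,\bar v .
\]
The inequality holds because $xy$ is nonnegative and multipliers do not decrease within a phase. Summing over the phase,
\[
\Phi\le2n+\frac{24}{\lambda}\,\bar u^TC_{-S}\,\bar v\le2n+\frac{24\sigma}{\lambda}\|\bar u\|_2\|\bar v\|_2<\frac\Phi2+\frac{12\sigma}{\lambda}\Phi .
\]
Thus $\lambda<24\sigma$, and the new value $2\lambda$ is below $48\sigma$.

Next fix a position $(i,j)$, and suppose a positive weight $x_iy_j$ is omitted from $K_k$. Then $0<x_iy_j\le\tau\le\lambda/\sqrt\beta$ by line 4. Lemma~\ref{lem:key}(b) also gives $x_iy_j\le\sqrt{2/\beta}\,\max(\ell_i,\ell'_j)$. Together these imply
\[
x_iy_j\le\sqrt{2/\beta}\,\big(\min(\ell_i,\lambda)+\min(\ell'_j,\lambda)\big).
\]
So the weight omitted at $(i,j)$ during a phase is at most $\sqrt{2/\beta}\,(h_i+h'_j)$, evaluated at the end of that phase.

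Before each step $\|u\|_2^2+\|v\|_2^2\le4n$, and a step at most doubles a multiplier. Hence $u_i,v_j\le4\sqrt n$, which gives $h_i,h'_j\le\lambda(3+\frac12\log n)$. Since $\lambda$ at least doubles from phase to phase, its values sum to at most $96\sigma$. The total weight omitted at $(i,j)$ is therefore at most
\[
96\sqrt2\,(6+\log n)\,\sigma/\sqrt\beta\le\sigma/\sqrt b .\qedhere
\]
\end{proof}

\paragraph{Running time.}
Neither stage forms an outer product or a batch of cores explicitly.

\begin{lemma}\label{lem:time}
\textsc{Prune}$(b)$ lists all entries of $K_1,\dots,K_n$ in time $O(N\log n+nb\log^3n)$ and space $O(n)$. \textsc{Summarize}$(p,b)$ takes time $O(N\log n+nb_p\log^3n)$ and space $O(n+w^2)$.
\end{lemma}
\begin{proof}
In step $k$ of \textsc{Prune} we sort the supports of $x$ and $y$, with and without multipliers, in time $O(N_k\log n)$. In each row a cross is a prefix of the corresponding order of the columns. So $\tau$ is found by inspecting one entry per row. The loss
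\[
\ell_i=\frac{x_i}{u_i}\sum_{j:\,r'_j>\beta/r_i}v_jy_j
\]
is read from a table of suffix sums, and $\ell'_j$ is obtained in the same way. Only coordinates in the supports change in lines 7--8, and we update the sum in line 9 along with them. Storing $h_i$ and $h'_j$ modulo $\lambda$ avoids the floor function. \textsc{NewPhase} resets only the coordinates changed since its previous call. A row of $K_k$ is a union of two prefixes, and membership in each is decided by the ranks, so it can be listed in time linear in its size. Since $\beta=O(b\log^2n)$, each $K_k$ has $O(b\log^3n)$ entries. This proves the first claim.

In \textsc{Summarize} we describe a core by the values and both ranks of its rows and columns, with $J$ listed in both orders. This takes $O(|I|+|J|)$ words and still allows each row to be listed in linear time. The buffer occupies $O(s+w)=O(s)$ words. After bucketing the rows of the buffered cores by row index, we can list their sum row by row. A merge into $\cS_0$ thus takes space $O(s)$ and time $O(s)$ plus a constant per listed entry. For each merge but the last, the term $O(s)$ is paid for by the at least $s$ input entries that filled the buffer. The last merge takes time $O(n+N)$ plus a constant per emitted entry.

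We keep the coordinates of $\rho$ and $\rho'$ in balanced search trees with subtree sizes. Then lines 5--6 and their counterparts take time $O((N_k+1)\log n)$. Sending takes constant amortized time per entry. Finally, the three summaries are added by bucketing in time linear in $n$ and their sizes.
\end{proof}

\subsection{Analysis of the error}

It remains to bound the weight lost by the second stage. In the next two lemmas $b\le n^2$, the set $S$ consists of the $b$ heaviest entries of $C$, and
\[
\eta=\|C\|_{E^bp}/b^{1/p},\qquad\text{so that}\qquad\|C_{-S}\|_{Ep}^p=b\eta^p .
\]
As in the residual error analysis of Berinde et al.~\cite{berinde}, we bound an entry of the matrix $E$ of Lemma~\ref{lem:merge} by $\Delta$ if it lies in $S$, and by its weight in $C$ otherwise.

\begin{lemma}\label{lem:core}
$\cS_0$ is a lower estimate of the sum of the cores with error $\eta$.
\end{lemma}
\begin{proof}
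The cores have total size at most $4wn$. The number of nonempty batches is therefore $P\le\lceil4wn/s\rceil\le\lceil n/(2w)\rceil\le n/w$, and we may assume $P\ge1$. By Lemma~\ref{lem:merge} and~\eqref{eq:w},
\[
2b\Delta^p\le\frac{11w^{p+1}}{n^{p-1}}\,\Delta^p\le\frac{s\Delta^p}{P^{p-1}}\le\|E\|_{Ep}^p\le b\Delta^p+b\eta^p .
\]
Hence $\Delta\le\eta$.
\end{proof}

\begin{lemma}\label{lem:rows}
$\cS_1$ is a lower estimate of the sum of the row parts with error $3\eta$. The same holds for $\cS_2$ and the column parts.
\end{lemma}
\begin{proof}
If $j\notin J$ and $y_j>0$, then $g\ge wy_j$, because the columns of rank $w+1,\dots,2w$ contribute to $g$. So in row $i$ of a row part every weight is at most $x_ig/w$, and the weights sum to at most $x_ig$. We use no other property of the row parts except that they are restrictions of the outer products. The proof for columns is therefore identical.

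Write $\rho_i(k)$ and $\theta(k)$ for the values after step $k$. Call row $i$ \emph{active} in step $k$ if $\rho_i(k)>\theta(k)$. By line 6, at most $2w$ rows are active in any step, and every change of $\theta$ at least doubles it.

\emph{The threshold.} Call a row \emph{light} if it contains at most $w$ positions of $S$. At most $b/w\le w$ rows are not light. For a light row $i$ we have $x_ig\le\sum_{j:(i,j)\notin S}x_iy_j$ in every step. Hence $\rho_i\le\sum_j(C_{-S})_{ij}$, and H\"older's inequality gives
\[
\rho_i^p\le n^{p-1}\sum_j(C_{-S})_{ij}^p .
\]
When $\theta$ is assigned a value, $2w+1$ rows have $\rho_i\ge\theta/2$, and at least $w$ of them are light. Therefore $w(\theta/2)^p\le n^{p-1}b\eta^p\le w^{p+1}\eta^p$. So $\theta\le2w\eta$ at all times.

\emph{The discarded weight.} Nothing is discarded from a row that is always active. Otherwise let $k$ be the last step in which row $i$ is not active. The total weight discarded at $(i,j)$ in line 7 is at most $\rho_i(k)/w\le\theta(k)/w\le2\eta$.

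\emph{The weight lost in the summary.} Consider a row $i$ whose last active step is $k<n$. Then
\[
\theta(k)<\rho_i(k)\le\rho_i(k+1)\le\theta(k+1).
\]
So $\theta$ changes in step $k+1$, and the total weight ever sent from row $i$ is at most $\rho_i(k)\le\theta(k+1)$. Each change of $\theta$ accounts for at most $2w$ such rows, and the values assigned to $\theta$ sum to at most $4w\eta$. Thus the rows that are not active in step $n$ send a total weight of at most $8w^2\eta$.

The rows active in step $n$ contain at most $2wn$ positions. By H\"older's inequality and~\eqref{eq:w}, their total weight in $C_{-S}$ is at most
\[
(2wn)^{1-1/p}b^{1/p}\eta\le2w^{1-1/p}(n^{p-1}b)^{1/p}\eta\le2w^2\eta .
\]
Lemma~\ref{lem:merge} with exponent 1 now gives $s\Delta\le\|E\|_{E1}\le b\Delta+10w^2\eta$. Since $s-b\ge10w^2$, we get $\Delta\le\eta$. Adding the discarded weight proves the lemma.
\end{proof}

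\begin{theorem}\label{thm:main}
Fix $p\ge1$. There is a deterministic one-pass algorithm which, given nonnegative $n\times n$ matrices $A,B$ with $N$ nonzero entries and an integer $1\le b\le n^2$, lists the nonzero entries of a matrix $\hC\ge0$ such that, for $C=AB$ and all $i,j$,
\[
0\le C_{ij}-\hC_{ij}\le\frac{\|C\|_{E^bp}}{b^{1/p}} .
\]
It uses space $O\big(n+(n^{p-1}b)^{2/(p+1)}\big)$. Its running time is $O(N\log n+nb\log^3n)$ for $p\le2$, and $O(N\log n+n^{3-4/p}b^{2/p}\log^3n)$ for $p>2$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:norms} and~\ref{lem:prune}, \textsc{Prune}$(b_p)$ loses at most $\eta$ at each position. By Lemmas~\ref{lem:core} and~\ref{lem:rows}, \textsc{Summarize}$(p,b)$ therefore returns a lower estimate of $C$ with error $8\eta$. To remove the factor 8, run it with $b'=\lceil8^pb\rceil$ in place of $b$, and note that $\|C\|_{E^{b'}p}\le\|C\|_{E^bp}$. Lemma~\ref{lem:time} gives the time and space. If $b'>n^2$, then $b=\Omega(n^2)$, and we add up the outer products exactly within the stated bounds.
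\end{proof}

With more space we can retain the full accuracy of Lemma~\ref{lem:prune}.

\begin{theorem}\label{thm:spectral}
For nonnegative $A,B$ and $1\le b\le n^2$, a lower estimate of $C=AB$ with error $\sigma_b(C)/\sqrt b$ can be computed deterministically in one pass, time $O(N\log n+nb\log^3n)$ and space $O(n\sqrt b)$.
\end{theorem}
\begin{proof}
Run \textsc{Prune}$(4b)$, which loses at most $\sigma_b(C)/(2\sqrt b)$ at each position. Send all emitted entries to one summary of size $s=b+\lceil2n\sqrt b\rceil$. Let $S$ be a set attaining $\sigma_b(C)$. By Lemma~\ref{lem:merge},
\[
s\Delta\le\|E\|_{E1}\le b\Delta+\|C_{-S}\|_{E1}\le b\Delta+n\sigma_b(C).
\]
So the summary also loses at most $\sigma_b(C)/(2\sqrt b)$ at each position.
\end{proof}

For example, a permutation matrix has $\sigma_b\le1$, while its residual Frobenius norm is $\sqrt{n-b}$ for $b\le n$. The space in Theorem~\ref{thm:spectral} is optimal up to a logarithmic factor for $b\ge9$. Indeed, let $d=\lfloor\sqrt b/3\rfloor$. A block diagonal $\{0,1\}$-matrix with $d\times d$ blocks has spectral norm at most $d$, so it is determined by the output, and there are $2^{\Omega(n\sqrt b)}$ such matrices.

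\paragraph{Sparse recovery.}
Theorem~1 of~\cite{kutzkov} bounds the $p$-norm of the error in terms of the residual 1-norm of $C$. The standard conversion of entrywise bounds (see~\cite{pricewoodruff}) now gives the same norm on both sides.

\begin{corollary}
Fix $1\le p\le2$. For nonnegative $A,B$, an integer $k\ge1$ and $0<\varepsilon<1$, a deterministic one-pass algorithm finds a matrix $\widetilde C$ with at most $2k$ nonzero entries and
\[
\|C-\widetilde C\|_{Ep}\le(1+\varepsilon)^{1/p}\|C\|_{E^kp}
\]
in time $O(N\log n+(nk/\varepsilon)\log^3n)$ and space $O\big(n+(n^{p-1}k/\varepsilon)^{2/(p+1)}\big)$.
\end{corollary}
\begin{proof}
Let $b=\lceil4k/\varepsilon\rceil$. If $b>n^2$, compute $C$ exactly and keep its $k$ heaviest entries. Otherwise Theorem~\ref{thm:main} gives a lower estimate $\hC$ whose error $\eta$ satisfies $4k\eta^p\le\varepsilon\|C\|_{E^kp}^p$. Let $\widetilde C$ be the restriction of $\hC$ to the set $T$ of its $2k$ heaviest entries, and let $G$ be the set of the $k$ heaviest entries of $C$.

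Since $|T\setminus G|=k+|G\setminus T|\ge2|G\setminus T|$, we can assign disjoint pairs $\{f,f'\}\subseteq T\setminus G$ to the positions $e\in G\setminus T$. For each such $e$ we have $C_e\le\hC_e+\eta\le\min(C_f,C_{f'})+\eta$, and so $C_e^p\le C_f^p+C_{f'}^p+2\eta^p$. Hence $\|C_{-T}\|_{Ep}^p\le\|C_{-G}\|_{Ep}^p+2k\eta^p$. The positions in $T$ add at most $2k\eta^p$ to $\|C-\widetilde C\|_{Ep}^p$.
\end{proof}

\paragraph{Zipfian distributions.}
The next corollary covers the range $1/2<z<1$, which is pointed out in~\cite{kutzkov} as an advantage of the randomized algorithm.

\begin{corollary}
Fix $z>1/2$ and $p\in[1,2]$ with $pz>1$. If $A,B$ are nonnegative and $C$ is Zipfian with parameter $z$, then a list of at most $4k$ positions containing the $k$ heaviest entries of $C$ can be found deterministically in one pass, time $O(N\log n+nk\log^3n)$ and space $O\big(n+(n^{p-1}k)^{2/(p+1)}\big)$.
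\end{corollary}
\begin{proof}
We have $\|C\|_{E^bp}^p\le c^pb^{1-pz}/(pz-1)$, so the error in Theorem~\ref{thm:main} is $O(cb^{-z})$. For a suitable $b=O(k)$, capped at $n^2$, it is at most $ck^{-z}/2$. The $k$ heaviest entries then have estimates of at least $ck^{-z}/2$. At most $2^{1/z}k\le4k$ entries have such an estimate, so it suffices to return the $4k$ largest estimates.
\end{proof}

\subsection{Comparison to previous work}

The table lists the cost of reaching the error $\|C\|_{E^b2}/\sqrt b$ in one pass. Its first row comes from Kutzkov's bound and the inequality $\|C\|_{E^b1}\le n\|C\|_{E^b2}$.

\begin{center}
\begin{tabular}{lllll}
\hline
 & Inputs & Deterministic & Time & Space\\
\hline
Kutzkov~\cite{kutzkov} & nonnegative & yes & $\Ot(n^2\sqrt b)$ & $O(n\sqrt b)$\\
Pagh~\cite{pagh} & real & no & $\Ot(N+nb)$ & $\Ot(b)$\\
Theorem~\ref{thm:main} & nonnegative & yes & $\Ot(N+nb)$ & $O(n+(nb)^{2/3})$\\
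\hline
\end{tabular}
\end{center}

For $b=n$ the deterministic time drops from $n^{5/2}$ to $\Ot(n^2)$, and the space from $n^{3/2}$ to $n^{4/3}$. For $b\le\sqrt n$ the space is linear in $n$.

Our running time is nearly linear in the input size when $b\le N/n$. For larger $b$ the term $nb$ is hard to avoid without algebraic methods. A Boolean $n\times n$ product splits into $O(n^2/b)$ products with at most $b$ nonzero entries each, and on these the guarantee forces exact answers. A combinatorial algorithm with time $O((nb)^{1-\varepsilon})$ would thus give a truly subcubic combinatorial algorithm for Boolean matrix multiplication.

Using fast matrix multiplication, the randomized algorithm of~\cite{bfn} is polynomially faster than $nb$ when $b\ge n^{1+\varepsilon}$. It is not stated for the streaming model. We do not know whether its running time can be matched deterministically.

\section{Space lower bounds}

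We consider deterministic algorithms that make $q$ passes and keep at most $M$ bits after each step. The computation within a step is unrestricted and may depend on the numbers of the step and of the pass. The final memory state determines a matrix $\hC$. We only require the weaker guarantee
\begin{equation}\label{eq:weak}
|C_{ij}-\hC_{ij}|\le\|C\|_{Ep}/b^{1/p}\qquad\text{for all }i,j .
\end{equation}

Both proofs use the following setting. Let $RT\le n$, and let each of $T$ players hold an $R\times n$ matrix $X_t$. This matrix is a sum of $R$ outer products, one for each row, in which the column vector is a unit vector. Concatenating these $T$ segments and padding with zeros gives $n\times n$ inputs $A,B$. The first $R$ rows of $C=AB$ form $\sum_tX_t$, and the other rows are zero. Let $U=Rn$ be the number of positions in the first $R$ rows.

The \emph{transcript} is the sequence of memory states at the ends of all segments in all passes, where the padding is part of the last segment. There are at most $2^{qTM}$ transcripts, and the transcript determines $\hC$. A matrix is \emph{consistent} with a transcript $\pi$ for player $t$ if, in every pass, its segment leads from the state that $\pi$ prescribes before segment $t$ to the state that $\pi$ prescribes after it. By induction over the segments, an input has transcript $\pi$ if and only if the matrix of every player is consistent with $\pi$.

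\subsection{Nonnegative matrices}

The next proof reduces from the ``mostly'' set disjointness problem of Kamath, Price and Woodruff~\cite{kpw}. We include a short argument for the deterministic case of their communication bound.

\begin{theorem}\label{thm:lower}
Let $p\ge1$ and $2^p\le b\le n^2$. If a deterministic algorithm satisfies~\eqref{eq:weak} for all $A,B\in\{0,1\}^{n\times n}$, then
\[
qM\ge\frac14\left\lfloor\frac{(n^{p-1}b)^{1/(p+1)}}{16}\right\rfloor^2 .
\]
\end{theorem}
\begin{proof}
Let $R$ be the value of the floor, and assume $R\ge1$. Put $T=\lfloor n/R\rfloor\ge n/(2R)$. From $(16R)^pR\le n^{p-1}b$ we get $U/b\le(n/(16R))^p$, and therefore $T\ge8(U/b)^{1/p}$.

Assign to each of the $U$ positions $e$ an independent uniformly random owner $f(e)\in[T]$. Independently, choose a uniformly random set $Z$ of positions. Give player $t$ the indicator matrix of $Z\cap f^{-1}(t)$, and let $\pi=\pi(f,Z)$ be the transcript. Call a position $e$ \emph{revealed} if no set $Z'$ with $\pi(f,Z')=\pi$ contains $e$. For fixed $f$, a transcript with $\nu$ revealed positions has probability at most $2^{-\nu}$. So the expected number of revealed positions is at most the entropy of $\pi$ given $f$, which is at most $qTM$.

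We show that each position $e$ is revealed with probability at least $1/4$. With probability $1/2$ we have $e\notin Z$. Fix such a set $Z$, and fix $f$ outside $e$. This determines all inputs and hence $\pi$, while $f(e)$ is still uniform. Call player $t$ \emph{capable} if some set that contains $e$, and otherwise only positions owned by $t$, has an indicator matrix consistent with $\pi$ for $t$. Let $L$ be the number of capable players.

Replace the input of each capable player by such a matrix. The transcript and the output do not change. The original product $C$ has $C_e=0$ and $\|C\|_{Ep}\le U^{1/p}$. The new product $C'$ has $C'_e=L$ and all other entries in $\{0,1\}$, so $\|C'\|_{Ep}\le U^{1/p}+L$. Applying~\eqref{eq:weak} to both products gives
\[
L\le(2U^{1/p}+L)/b^{1/p}\le2(U/b)^{1/p}+L/2 .
\]
Thus $L\le4(U/b)^{1/p}\le T/2$, and with probability at least $1/2$ the owner $f(e)$ is not capable. In that case $e$ is revealed: a set $Z'\ni e$ with $\pi(f,Z')=\pi$ would show that $f(e)$ is capable.

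We conclude that $qTM\ge U/4$. Since $T\le n/R$, this gives $qM\ge R^2/4$.
\end{proof}

On these inputs our algorithm uses words of $O(\log n)$ bits. The space in Theorem~\ref{thm:main} is therefore optimal within a factor $O(\log n)$ whenever $b\ge2^p$ and its second term is at least $n$. For $p=2$ this is the range $b\ge\max(4,\sqrt n)$.

\subsection{Arbitrary real-valued matrices}

With negative entries, two players suffice for a stronger bound. The proof combines the fooling set argument for equality with a volume argument. The latter is a discrete relative of the use of the Brunn--Minkowski inequality in lower bounds for deterministic rounding~\cite{rounding}.

\begin{theorem}\label{thm:signed}
Let $p\ge1$ and $2^p\le b\le n^2$. If a deterministic algorithm satisfies~\eqref{eq:weak} for all $n\times n$ integer matrices with entries of absolute value at most $3n^2$, then
\[
qM\ge n^{2-2/p}b^{1/p}/60 .
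\]
\end{theorem}
\begin{proof}
Take $T=2$ and $R=\lfloor n/2\rfloor$, so that $n^2/3\le U\le n^2/2$. Let $K=\lfloor2(U/b)^{1/p}\rfloor+1$. Since $U/b\ge1/3$, we have $K\le5(U/b)^{1/p}$, and in particular $2K\le3n^2$. We identify $R\times n$ integer matrices with points of $\mathbb{Z}^U$.

For $X\in\{0,\dots,2K\}^U$, give the players $X$ and $-X$. The product is zero, so~\eqref{eq:weak} forces $\hC=0$. Some transcript is shared by a set $\mathcal{Y}_0$ of at least $(2K+1)^U2^{-2qM}$ points $X$. For $X,X'\in\mathcal{Y}_0$ the input $(X,-X')$ has this transcript too, and hence the output zero. By~\eqref{eq:weak},
\begin{equation}\label{eq:flat}
\|X-X'\|_\infty\le\|X-X'\|_p/b^{1/p}.
\end{equation}

For $m=1,\dots,U$ let $\mathcal{Y}_m=\mathcal{Y}_{m-1}\cup(\mathcal{Y}_{m-1}+\mathbf{e}_m)$, where $\mathbf{e}_m$ is the $m$th unit vector. We claim that no two points of $\mathcal{Y}_{m-1}$ differ by $K\mathbf{e}_m$. Otherwise two points of $\mathcal{Y}_0$ differ by exactly $K$ in coordinate $m$ and by at most 1 in every other coordinate. Then~\eqref{eq:flat} gives
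\[
K\le(K+U^{1/p})/b^{1/p}\le K/2+(U/b)^{1/p},
\]
contrary to the choice of $K$.

So every maximal run of consecutive points of $\mathcal{Y}_{m-1}$ in direction $\mathbf{e}_m$ has at most $K$ points. Each run contributes its own new point to $\mathcal{Y}_m$, and thus $|\mathcal{Y}_m|\ge(1+1/K)|\mathcal{Y}_{m-1}|$. Since $\mathcal{Y}_U\subseteq\{0,\dots,2K+1\}^U$, we obtain
\[
2^{2qM}\ge\left(\frac{(1+1/K)(2K+1)}{2K+2}\right)^U=\Big(1+\frac1{2K}\Big)^U\ge2^{U/(2K)} .
\]
Hence $qM\ge U/(4K)\ge U^{1-1/p}b^{1/p}/20\ge n^{2-2/p}b^{1/p}/60$.
\end{proof}

\subsection{Comparison to previous work}

For arbitrary insertion streams over $n^2$ items, Kamath, Price and Woodruff~\cite{kpw} show that finding the items of weight at least $b^{-1/p}$ times the $p$-norm requires $\Omega(n^{2-2/p}b^{1/p})$ bits deterministically. A single Misra--Gries summary matches this up to a logarithmic factor. Theorems~\ref{thm:main} and~\ref{thm:lower} show that a stream of $n$ nonnegative outer products is easier, and by how much. With $\kappa=b/n^2$, the space falls from $n^2\kappa^{1/p}$ to $n^2\kappa^{2/(p+1)}$, apart from the additive term $n$.

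Theorem~\ref{thm:signed} shows that this saving disappears when both signs are allowed. For $p=2$ and $b=n$, for instance, randomized algorithms need space $\Ot(n)$~\cite{pagh}. Deterministic algorithms need $n^{4/3}$ bits, up to a logarithmic factor, on nonnegative inputs, and $\Omega(n^{3/2})$ bits on signed inputs. We do not know whether the last bound is tight.

\begin{thebibliography}{99}

\bibitem{abfk} A.~Abboud, K.~Bringmann, N.~Fischer, M.~K\"unnemann. The time complexity of fully sparse matrix multiplication. \emph{SODA 2024}.

\bibitem{mergeable} P.~K.~Agarwal, G.~Cormode, Z.~Huang, J.~M.~Phillips, Z.~Wei, K.~Yi. Mergeable summaries. \emph{PODS 2012}.

\bibitem{alman} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, R.~Zhou. More asymmetry yields faster matrix multiplication. \emph{SODA 2025}.

\bibitem{aspnes} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J.~ACM} 44(3), 1997.

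\bibitem{bennett} H.~Bennett, K.~Gajulapalli, A.~Golovnev, E.~Warton. Output-sparse matrix multiplication using compressed sensing. arXiv:2508.10250, 2025.

\bibitem{berinde} R.~Berinde, P.~Indyk, G.~Cormode, M.~J.~Strauss. Space-optimal heavy hitters with strong error bounds. \emph{ACM Trans. Database Syst.} 35(4), 2010.

\bibitem{select} M.~Blum, R.~W.~Floyd, V.~R.~Pratt, R.~L.~Rivest, R.~E.~Tarjan. Time bounds for selection. \emph{J.~Comput. Syst. Sci.} 7(4), 1973.

\bibitem{bfn} K.~Bringmann, N.~Fischer, V.~Nakos. Robustifying sparse matrix multiplication. arXiv:2607.01427, 2026.

\bibitem{cdd} A.~Cohen, W.~Dahmen, R.~DeVore. Compressed sensing and best $k$-term approximation. \emph{J.~Amer. Math. Soc.} 22(1), 2009.

\bibitem{cohenlewis} E.~Cohen, D.~D.~Lewis. Approximating matrix multiplication for pattern recognition tasks. \emph{J.~Algorithms} 30(2), 1999.

\bibitem{drineas} P.~Drineas, R.~Kannan, M.~W.~Mahoney. Fast Monte Carlo algorithms for matrices I: Approximating matrix multiplication. \emph{SIAM J. Comput.} 36(1), 2006.

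\bibitem{graia} O.~Graia. Optimal deterministic fully sparse matrix multiplication. arXiv:2608.18496, 2026.

\bibitem{kpw} A.~Kamath, E.~Price, D.~P.~Woodruff. A simple proof of a new set disjointness with applications to data streams. \emph{CCC 2021}. arXiv:2105.11338.

\bibitem{kunnemann} M.~K\"unnemann. On nondeterministic derandomization of Freivalds' algorithm: Consequences, avenues and algorithmic progress. \emph{ESA 2018}.

\bibitem{kutzkov} K.~Kutzkov. Deterministic algorithms for skewed matrix products. \emph{STACS 2013}. arXiv:1209.4508.

\bibitem{mg} J.~Misra, D.~Gries. Finding repeated elements. \emph{Sci. Comput. Program.} 2(2), 1982.

\bibitem{openai} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem{pagh} R.~Pagh. Compressed matrix multiplication. \emph{ITCS 2012}. arXiv:1108.1320.

\bibitem{pricewoodruff} E.~Price, D.~P.~Woodruff. $(1+\varepsilon)$-approximate sparse recovery. \emph{FOCS 2011}.

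\bibitem{sarlos} T.~Sarl\'os. Improved approximation algorithms for large matrices via random projections. \emph{FOCS 2006}.

\bibitem{strassen} V.~Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.} 13, 1969.

\bibitem{rounding} J.~Vander Woude, P.~Dixon, A.~Pavan, J.~Radcliffe, N.~V.~Vinodchandran. Geometry of rounding: Near optimal bounds and a new neighborhood Sperner's lemma. arXiv:2304.04837, 2023.

\end{thebibliography}

\end{document}
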